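\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,scale={0.72,0.74}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\e{\mathbb{E}}
\def\p{\mathbb{P}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\newcommand{\ind}{\mathbf{1}}

\title[Local behaviour of ladder heights and maxima]{Local behaviour of the ladder heights and of the maximum of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a random walk attracted, without centring, to a stable law with index $\alpha$ and positivity parameter $\rho\in(0,1)$. We give a necessary and sufficient condition on the step distribution for the strong renewal theorem for the ladder heights of $S$, and hence for the local limit theorem for its maximum. The condition bears on sums of at most $1/\alpha-\rho$ large steps. We deduce that these two theorems hold throughout the domain of attraction if and only if $\alpha(1+\rho)>1$. For symmetric walks the critical index is $2/3$, and at or below it the condition is a single explicit estimate.
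\end{abstract}

\maketitle

\section{Introduction}

When a random walk $S_n$ is attracted to a stable law, the theorems of Gnedenko and Stone give the asymptotics of its local probabilities with no assumption on the regularity of the steps. The maximum $M_n=\max_{i\le n}S_i$ behaves differently. It converges in law after normalization, but Wachtel \cite{W} showed that its local limit theorem can fail. He proved that this theorem is equivalent to the strong renewal theorem for the ascending ladder heights, and he gave sufficient conditions. This leaves the problem of characterizing the step distributions for which the two theorems hold.

If the limit has index $\alpha$ and positivity parameter $\rho$, the ladder heights have index $\alpha\rho$. The results of Garsia and Lamperti \cite{GL} and Erickson \cite{E} therefore settle the case $\alpha\rho>1/2$. For smaller indices, sufficient conditions for the strong renewal theorem were found by Doney \cite{D} and by Chi \cite{Chi}, who also treated ladder heights. Caravenna and Doney \cite{CD} then obtained necessary and sufficient conditions, both for renewal processes and for the Green function of a two-sided walk. Applied to ladder heights, however, their criterion requires the local behaviour of the ladder height distribution. This distribution is a convolution of the step distribution with the renewal measure of the descending ladder heights, so one unknown is exchanged for its dual. As far as we know, no necessary and sufficient condition on the steps has been available.

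We give such a condition here, for lattice and non-lattice walks and for all $\alpha\in(0,2]$ and $\rho\in(0,1)$. It consists of one estimate for each integer $k\ge1$ such that $\alpha(k+\rho)\le1$. The $k$-th estimate says that $k$ large steps are not too likely to add up to a value near a given distant point. In particular nothing is required when $\alpha(1+\rho)>1$, and we show that this threshold is exact. It differs both from the threshold $\alpha\rho>1/2$ given by renewal theory and from the threshold $\alpha>1/2$ for the Green function of the walk.

Our method comes from the work of Chaumont and Ma{\l}ecki \cite{CM}. They transfer asymptotics from the transition density of a L\'evy process to the density of its supremum by means of a convolution equation for the renewal measure of the ladder process. Such equations go back to Alili and Doney \cite{AD} and Alili and Chaumont \cite{AC}, and they also underlie the conditioned local limit theorems of \cite{VW}. In \cite{CM} the kernel of the equation is assumed to be regular. Ours need not even be bounded, and we find the exact amount of irregularity that the equation tolerates. This removes the ladder variables from the problem. The remaining question concerns the unconditioned walk. For it we borrow from \cite{CD} the notion of asymptotic negligibility and the idea of extracting large steps one at a time.

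Section \ref{sec:prel} contains the notation and the convolution equations. The results are stated in Section \ref{sec:main}, first for the ladder heights and then for the maximum. Section \ref{sec:ex} gives explicit special cases and counterexamples, and the proofs are collected in Section \ref{sec:proofs}.

\section{Notation and preliminary results}\label{sec:prel}

Let $X,X_1,X_2,\dots$ be independent with common law $F$. Set $S_0=0$, $S_n=X_1+\dots+X_n$ and $M_n=\max_{0\le i\le n}S_i$. The following hypothesis is assumed throughout.

\[(H)\quad
\begin{minipage}{5.2in}
{\it For some $a_n\to\infty$, $S_n/a_n$ converges in law to $Y_1$, where $Y$ is a strictly stable L\'evy process with index $\alpha\in(0,2]$ and $\rho=\p(Y_1>0)\in(0,1)$. Moreover, either $X$ is integer valued with maximal span $1$, or $|\e e^{itX}|<1$ for all $t\ne0$.}
\end{minipage}\]

\medskip

\noindent In the lattice case we put $h=1$, and in the non-lattice case we fix any $h>0$. We write
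\[
\Delta_x=(x-h,x],\qquad B(x,r)=[x-r,x+r],\qquad \D=\{1,2,4,8,\dots\}.
\]
{\it Sums over the letters $r$, $s$ and $R$ always run over $\D$.} The constants $c,C\in(0,\infty)$ may depend on $F$, on $h$ and on fixed parameters such as $k$, but not on $x,n,r,\delta,\eta$. We write $\asymp$ when a ratio lies between two such constants.

We may assume that $A(a_n)=n$, where $A$ is continuous and strictly increasing on $[1,\infty)$, regularly varying with index $\alpha$, and $A(1)=1$. Potter's bounds and Karamata's theorems \cite{BGT} will be used freely. In particular, for $\varphi$ regularly varying, $\sum_{r\le t}\varphi(r)\le C\varphi(t)$ if its index is positive and $\sum_{r\ge t}\varphi(r)\le C\varphi(t)$ if its index is negative.

Let $p$ be the density of $Y_1$, which is bounded and uniformly continuous. The theorems of Gnedenko and Stone \cite[Section 8.4]{BGT} state that
\begin{equation}\label{stone}
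\sup_{x\in\R}\big|a_n\p(S_n\in\Delta_x)-h\,p(x/a_n)\big|\to0 .
\end{equation}
For all $n\ge1$, $r\ge1$ and $x\in\R$ we have
\begin{equation}\label{basic}
\p(S_n\in B(x,r))\le \frac{Cr}{a_n},\qquad \p(|S_n|\ge r)\le \frac{Cn}{A(r)} .
\end{equation}
The first bound follows from \eqref{stone}. The second follows from the truncation inequality for characteristic functions, since $(H)$ gives $|1-\e e^{itS_n}|\le n|1-\e e^{itX}|\le Cn/A(r)$ for $|t|\le2/r$. Fix $\beta\in(0,\alpha\wedge1)$. Then $\p(|S_n|\ge y)\le C(a_n/y)^\beta$ for all $y>0$, and hence, for $t,x>0$,
\begin{equation}\label{sums}
\sum_{n:\,a_n\le t}\frac1n\,\e\Big[1\wedge\frac{|S_n|}{x}\Big]\le C\Big(\frac tx\Big)^\beta,\qquad \sum_{n:\,a_n>t}\frac1{na_n}\le\frac Ct .
\end{equation}
If $\alpha<1$, then $Y$ is the difference of two independent stable subordinators, and for $r\ge1$,
\begin{equation}\label{tails}
\p(X>r)\asymp\p(X<-r)\asymp\frac1{A(r)},\qquad \e\Big[1\wedge\frac{|X|}r\Big]\le\frac C{A(r)} .
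\end{equation}

We turn to the ladder variables. Put $g_0=\delta_0$ and
\[
g_n(dx)=\p(S_n\in dx,\ S_n>M_{n-1})=\p(S_n\in dx,\ S_1>0,\dots,S_n>0),\quad n\ge1,
\]
the second equality being time reversal. The renewal measure of the strict ascending ladder heights is $U=\sum_{n\ge0}g_n$. We set
\[
U(x)=U([0,x]),\qquad u(x)=U(\Delta_x),\qquad b(x)=\frac{U(x)}{1+x}.
\]
Since $U$ is non-decreasing and subadditive and $U(0)=1$,
\begin{equation}\label{bmon}
c\,b(x)\le b(z)\le\frac{1+x}{1+z}\,b(x),\qquad 0\le z\le x .
\end{equation}
Let $\pi_n=\p(M_n=0)$. Splitting the path at the first time it attains its maximum gives
\begin{equation}\label{split}
\p(M_n\in dx)=\sum_{j=0}^n\pi_{n-j}\,g_j(dx).
\end{equation}
Finally, define the following measures on $(0,\infty)$:
\[
\mu(dy)=\sum_{n\ge1}\frac1n\p(S_n\in dy),\qquad K_n(dy)=\frac yn\p(S_n\in dy),\qquad K=\sum_{n\ge1}K_n .
\]
Thus $\mu$ is the harmonic renewal measure of the walk and $K(dy)=y\,\mu(dy)$. The first identity below is the discrete counterpart of the second equation in \cite[Theorem 2.1]{CM}.

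\begin{proposition}\label{prop:conv}
For $n\ge1$ we have the identities between measures
\begin{align}
x\,g_n(dx)&=\sum_{i=1}^n(K_i*g_{n-i})(dx),\label{conv1}\\
x\,U(dx)&=(K*U)(dx),\label{conv2}\\
x\,\p(M_n\in dx)&=\sum_{i=1}^n\big(K_i*\p(M_{n-i}\in\cdot\,)\big)(dx).\label{conv3}
\end{align}
\end{proposition}

Given $x\ge1$ and $\eta\in(0,1)$, we split $K$ into a short time part and a long time part,
\[
K^{\le}=\sum_{n:\,a_n\le\eta x}K_n,\qquad K^{>}=\sum_{n:\,a_n>\eta x}K_n .
\]
The first has small mass and the second is locally regular.

\begin{lemma}\label{lem:K}
We have $K^\le((0,x])\le C\eta^\beta x$. For fixed $\eta$, as $x\to\infty$,
\[
\sup_{0\le y\le x}\Big|K^>(\Delta_y)-h\alpha\,\p\Big(0<Y_1\le\frac y{\eta x}\Big)\Big|\to0 .
\]
\end{lemma}

The next lemma is classical, see \cite{Ro,GOT,VW}. We include a short proof.

\begin{lemma}\label{lem:U}
The function $U$ is regularly varying with index $\alpha\rho$, the sequence $\pi_n$ is regularly varying with index $-\rho$, and
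\begin{equation}\label{Uexp}
U(x)\asymp\exp\Big(\sum_{n\le A(x)}\frac{\p(S_n>0)}n\Big),\quad x\ge1,\qquad\qquad \pi_n\asymp\frac1{U(a_n)} .
\end{equation}
Moreover $g_n(\Delta_z)\le C\,b(a_n)/n$ for all $n\ge1$ and $z\in\R$.
\end{lemma}

\section{Main results}\label{sec:main}

The strong renewal theorem for the ladder heights is the statement
\begin{equation}\tag{SRT}
U(\Delta_x)\sim h\,\alpha\rho\,\frac{U(x)}x,\qquad x\to\infty .
\end{equation}
Following \cite{CD}, with the normalization that suits our problem, we call a non-negative function $J(\delta,x)$ {\it negligible} if
\[
\lim_{\delta\to0^+}\limsup_{x\to\infty}\frac{J(\delta,x)}{b(x)}=0 .
\]

\subsection{A criterion in terms of the harmonic renewal measure}
Our first result eliminates the local behaviour of the ladder variables.

\begin{theorem}\label{thm:harm}
{\rm(SRT)} holds if and only if
\[
I(\delta,x)=\int_{[(1-\delta)x,\,x]}b(x-y)\,\mu(dy)
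\]
is negligible.
\end{theorem}

\subsection{A criterion in terms of the step distribution}
When $\alpha<1$, let $F_r$ be the law of $X$ conditioned on $\{|X|>r\}$. For $k\ge1$ set
\[
J_k(\delta,x)=\sum_{r\le\delta x}b(r)\,F_r^{*k}\big([x-r,x+r]\big).
\]
The next theorem is the main result of the paper.

\begin{theorem}\label{thm:main}
{\rm(SRT)} holds if and only if $J_k$ is negligible for every integer $k\ge1$ such that $\alpha(k+\rho)\le1$.
\end{theorem}

\begin{remark}
The weight $b$ is regularly varying with index $\alpha\rho-1$, and only its order of magnitude matters. By \eqref{Uexp} it can be computed without reference to the ladder variables. The criterion does not depend on $h$.
\end{remark}

\begin{remark}\label{rem:J1}
Put $b_1(r)=b(r)A(r)$, which has index $\alpha(1+\rho)-1$. For $\delta<1/2$, by \eqref{tails},
\[
J_1(\delta,x)\asymp\sum_{r\le\delta x}b_1(r)\,\p(|X-x|\le r).
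\]
This is the only condition when $\alpha(1+\rho)\le1<\alpha(2+\rho)$. If $\alpha(1+\rho)<1$, summing over $r$ first shows that $J_1$ is negligible if and only if
\[
\e\big[\,b_1(1\vee|X-x|);\ |X-x|\le\delta x\,\big]
\]
is negligible. We show in Section \ref{sec:two} that the condition on $J_2$ cannot be dropped when $\alpha(2+\rho)<1$. We do not study whether each further condition is independent of the previous ones.
\end{remark}

The list of conditions in Theorem \ref{thm:main} is empty when $\alpha(1+\rho)>1$. In all other cases it is a true restriction.

\begin{theorem}\label{thm:threshold}
If $\alpha(1+\rho)>1$, then {\rm(SRT)} holds for every walk satisfying $(H)$. If $\alpha(1+\rho)\le1$, then there is an integer valued walk satisfying $(H)$ with parameters $\alpha$ and $\rho$ for which {\rm(SRT)} fails.
\end{theorem}

\subsection{The local limit theorem for the maximum}
We say that (LLT) holds if there is a continuous function $f$ on $(0,\infty)$ such that, for every $\varepsilon\in(0,1)$,
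\begin{equation}\tag{LLT}
\sup_{\varepsilon a_n\le x\le a_n/\varepsilon}\big|a_n\p(M_n\in\Delta_x)-h\,f(x/a_n)\big|\to0 .
\end{equation}
By Skorokhod's invariance principle \cite{Sk}, $M_n/a_n$ converges in law to $\overline Y_1$, where $\overline Y_t=\sup_{v\le t}Y_v$. Hence $f$ can only be the density of $\overline Y_1$.

\begin{theorem}\label{thm:max}
{\rm(LLT)} holds if and only if $J_k$ is negligible for every integer $k\ge1$ such that $\alpha(k+\rho)\le1$. It holds for all walks satisfying $(H)$ with given parameters $\alpha$ and $\rho$ if and only if $\alpha(1+\rho)>1$.
\end{theorem}

This follows from Theorems \ref{thm:main} and \ref{thm:threshold} and the equivalence of (LLT) and (SRT), which is due to Wachtel \cite{W}. We derive that equivalence from \eqref{conv3} in Section \ref{sec:maxproof}, in the form and generality used here.

\section{Examples and applications}\label{sec:ex}

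\subsection{Power bounds on the right tail}
Apart from one critical exponent, the criterion can be read off from the mass that $F$ gives to single intervals. The exponent $\gamma=1$ below corresponds to the condition introduced by Doney \cite{D} for renewal processes.

\begin{corollary}\label{cor:power}
Let $\gamma_0=1-\alpha(1+\rho)\ge0$, and consider the bound
\begin{equation}\label{power}
\p(|X-x|\le r)\le C\Big(\frac rx\Big)^\gamma\p(X>x),\qquad 1\le r\le x/2 .
\end{equation}
If \eqref{power} holds for some $\gamma>\gamma_0$, then {\rm(SRT)} and {\rm(LLT)} hold. If they hold, then \eqref{power} holds for every $\gamma<\gamma_0$.
\end{corollary}

\subsection{Symmetric walks}
Here one condition suffices for every $\alpha$, and it involves only the law of one step.

\begin{corollary}\label{cor:sym}
Assume that $X$ is symmetric. If $\alpha>2/3$, then {\rm(SRT)} and {\rm(LLT)} hold. If $\alpha\le2/3$, they hold if and only if
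\[
\lim_{\delta\to0^+}\limsup_{x\to\infty}\ x\,\p(X>x)^{1/2}\sum_{r\le\delta x}\frac{\p(|X-x|\le r)}{r\,\p(X>r)^{3/2}}=0 .
\]
\end{corollary}

\subsection{Walks for which the theorems fail}\label{sec:fail}
We prove the second part of Theorem \ref{thm:threshold}. As in the examples of \cite{Wi,W,CD}, we add sparse lumps of mass to a given law. Some care is needed because the weight $b$ changes with the law.

Let $\alpha(1+\rho)\le1$ and $A(r)=r^\alpha$. Start from a law $F^{(0)}$ on the integers which satisfies $(H)$ with these $A$ and $\rho$, and such that $F^{(0)}(\{0\})\ge1/2$ and $F^{(0)}(\{1\})>0$. We shall choose integers $x_j\ge4x_{j-1}$ with $\sum_j1/A(x_j)\le1/4$. The law $F^{(j)}$ is obtained from $F^{(j-1)}$ by moving a mass at most $1/(jA(x_j))$ from $0$ to integers in $[x_j,2x_j]$. Let $F$ be the limit law. The tails have changed by $o(1/A(x))$ and $\alpha<1$, so $F$ and all the $F^{(j)}$ satisfy $(H)$ with the same $A$ and $Y$.

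Writing $\p^{(j)}$ for the law of the walk with steps $F^{(j)}$, put
\[
b^{(j)}(r)=\frac1r\exp\Big(\sum_{n\le A(r)}\frac1n\,\p^{(j-1)}(S_n>0)\Big).
\]
This function has index $\alpha\rho-1$ and is known before $x_j$ is chosen. The total variation distance between $F$ and $F^{(j-1)}$ is at most $C/A(x_j)$, so that $|\p(S_n>0)-\p^{(j-1)}(S_n>0)|\le Cn/A(x_j)$. By \eqref{Uexp}, the weight $b$ associated with $F$ satisfies
\begin{equation}\label{local}
b(r)\asymp b^{(j)}(r),\qquad 1\le r\le x_j,\quad\text{uniformly in }j .
\end{equation}

Now put the whole mass $1/(jA(x_j))$ at $x_j$. Since $b^{(j)}A$ has non-positive index,
\[
\frac1{b^{(j)}(x)A(x)}\sum_{r\le x/j}b^{(j)}(r)A(r)\to\infty,\qquad x\to\infty .
\]
Choose $x_j$ so that this ratio is at least $j$ at $x=x_j$. By \eqref{local} and Remark \ref{rem:J1}, $J_1(\delta,x_j)\ge c\,b(x_j)$ whenever $\delta<1/2$ and $j>1/\delta$. Thus $J_1$ is not negligible, and (SRT) fails by Theorem \ref{thm:main}.

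\subsection{One condition is not always enough}\label{sec:two}
Let $\alpha(2+\rho)<1$ and pick $\theta$ with $\alpha<\theta<1-\alpha(1+\rho)$. We use the same scheme to build a law for which $J_1$ is negligible and $J_2$ is not. A similar phenomenon for the Green function of the walk appears in \cite{CD}.

Take $F^{(0)}$ such that, in addition, $F^{(0)}(\{y\})\le Cy^{-1-\alpha}$ for $y\ge1$ and $F^{(0)}(\{-4^i\})\ge c\,4^{-i\alpha}/\log i$ for $i\ge2$. Atoms of this size do not affect the asymptotics of the left tail. At stage $j$ let $N_j=\lceil4^{j\theta}\rceil$. For $j<i\le j+N_j$ put $r_i=4^{i-j}$ and spread the mass
\[
m_i=\frac{b^{(j)}(x_j)}{j\,b^{(j)}(r_i)A(r_i)}\asymp\frac{b(x_j)}{j\,b_1(r_i)}
\]
uniformly over the integers in $[x_j+4^i,\,x_j+4^i+r_i]$. Since $b^{(j)}(x)A(x)\to0$, we can choose $x_j\ge2j4^{j+N_j}$ so large that $\sum_im_i\le1/(jA(x_j))$.

A step into the $i$-th lump followed by a step equal to $-4^i$ lands in $B(x_j,r_i)$. Hence, for $j>1/\delta$,
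\[
J_2(\delta,x_j)\ge c\sum_ib(r_i)A(r_i)^2\,m_i\,\frac{4^{-i\alpha}}{\log i}\ge c\,\frac{4^{j(\theta-\alpha)}}{j^2}\,b(x_j),
\]
and $J_2$ is not negligible.

Consider now $J_1(\delta,x)$ with $\delta\le1/4$. The contribution of $F^{(0)}$ is at most $Cx^{-1-\alpha}U(\delta x)A(\delta x)$, which is negligible. At most one stage $j$ contributes, and then $x\asymp x_j$. Its $i$-th lump contributes at most
\[
Cm_i\sum_rb_1(r)\Big(1\wedge\frac r{r_i}\Big)\le Cm_ib_1(r_i)\le\frac{C\,b(x)}j .
\]
For all $i$ except possibly one, $|x-x_j-4^i|\ge4^i/2$. For those $i$ only the terms $r\ge4^{i-1}$ are present, and the bound improves to $Cm_ib_1(4^i)\le C4^{-j\theta}b(x)/j$. The stage therefore contributes at most $Cb(x)/j$, and $J_1$ is negligible.

\section{Proofs}\label{sec:proofs}

After the auxiliary results we prove Theorem \ref{thm:harm}. We then estimate $\mu$ on intervals, which gives Theorems \ref{thm:main} and \ref{thm:threshold}. The maximum and the corollaries come last.

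\subsection{Proofs of auxiliary results}

\begin{proof}[Proof of Proposition $\ref{prop:conv}$]
The Spitzer--Baxter identity \cite[Chapter XVIII]{F} states that, for $0<q<1$ and $\lambda\ge0$,
\begin{equation}\label{SB}
\sum_{n\ge0}q^n\int e^{-\lambda x}g_n(dx)=\exp\Big(\sum_{n\ge1}\frac{q^n}n\,\e[e^{-\lambda S_n};S_n>0]\Big).
\end{equation}
Differentiating in $\lambda$ and comparing the coefficients of $q^n$ gives the Laplace transform of \eqref{conv1}. Summing over $n$ gives \eqref{conv2}. Inserting \eqref{conv1} into \eqref{split} gives \eqref{conv3}.
\end{proof}

\begin{proof}[Proof of Lemma $\ref{lem:K}$]
The first bound follows from \eqref{sums} with $t=\eta x$. Put $\chi(v)=(v\vee0)\,p(v)$. By \eqref{stone}, as $x\to\infty$,
\begin{equation}\label{Kn}
K_n(\Delta_y)=\frac hn\Big(\chi\Big(\frac y{a_n}\Big)+\frac x{a_n}\,o(1)\Big),
\end{equation}
uniformly in $y\le x$ and in $n$ such that $a_n>\eta x$. By \eqref{sums} the error terms add up to $o(1)$. The measures $\sum_nn^{-1}\delta_{a_n/x}$ converge vaguely on $(0,\infty)$ to $\alpha\,da/a$. The functions $a\mapsto\chi(t/a)$, $t\in[0,1]$, are equicontinuous on $[\eta,\infty)$ and bounded by $C/a$. Using \eqref{sums} again for large $a$, we get, uniformly in $t=y/x\in[0,1]$,
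\[
K^>(\Delta_y)=h\alpha\int_\eta^\infty\chi(t/a)\frac{da}a+o(1)=h\alpha\int_0^{t/\eta}p(v)\,dv+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma $\ref{lem:U}$]
Summing the estimate of Lemma \ref{lem:K} over adjacent intervals and letting $\eta\to0$ gives $K((0,x])\sim\alpha\rho x$. Denote Laplace transforms by hats. By \eqref{SB} with $q\uparrow1$ we have $\log\widehat U=\widehat\mu$, so that
\[
-\lambda(\log\widehat U)'(\lambda)=\lambda\widehat K(\lambda)\to\alpha\rho,\qquad\lambda\to0^+ .
\]
Hence $\widehat U$ is regularly varying at $0$. By Karamata's Tauberian theorem, $U$ has index $\alpha\rho$ and $U(x)\asymp\widehat U(1/x)$. By \eqref{basic}, $\e[e^{-S_n/x};S_n>0]\le Cx/a_n$. Together with \eqref{sums} for $t=x$, this shows that
\[
\widehat\mu(1/x)-\sum_{n\le A(x)}\frac{\p(S_n>0)}n
\]
is bounded for $x\ge1$, which is the first part of \eqref{Uexp}.

Let $w_n=g_n(\R)$. By \eqref{SB} with $\lambda=0$, and by \eqref{split},
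\[
\sum_{n\ge0}q^nw_n=\exp\Big(\sum_{n\ge1}\frac{q^n}n\p(S_n>0)\Big),\qquad \sum_{n\ge0}q^n\pi_n\sum_{n\ge0}q^nw_n=\frac1{1-q}.
\]
Both sequences are non-increasing and $\p(S_n>0)\to\rho\in(0,1)$. The Tauberian theorem for monotone sequences shows that they are regularly varying, with $w_n\asymp U(a_n)/n$ and $\pi_n\asymp1/U(a_n)$. Finally, the Markov property at time $\lfloor n/2\rfloor$ and \eqref{basic} give $g_n(\Delta_z)\le Cw_{\lfloor n/2\rfloor}/a_n\le Cb(a_n)/n$.
\end{proof}

\subsection{Proof of the harmonic criterion}
The argument below extends the classical one for a convergent kernel, see Hawkes and Jenkins \cite{HJ}.

\begin{proof}[Proof of Theorem $\ref{thm:harm}$]
By Lemmas \ref{lem:K} and \ref{lem:U}, for fixed $\eta$,
\begin{equation}\label{regular}
(K^>*U)(\Delta_x)=\int_{[0,x]}K^>(\Delta_{x-z})\,U(dz)\sim h\,c_\eta\,U(x),
\end{equation}
where
\[
c_\eta=\alpha\int_0^1\p\Big(0<Y_1\le\frac{1-t}\eta\Big)\,d(t^{\alpha\rho})
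\]
increases to $\alpha\rho$ as $\eta\downarrow0$. Put
\[
Q_\eta(x)=(K^\le*U)(\Delta_x)=\int_{(0,x]}u(x-y)\,K^\le(dy).
\]
Evaluating \eqref{conv2} on $\Delta_x$, we obtain
\begin{equation}\label{master}
\frac{u(x)}{b(x)}=(1+o(1))\Big(h\,c_\eta+\frac{Q_\eta(x)}{U(x)}\Big),\qquad x\to\infty .
\end{equation}
In particular $\liminf u/b\ge h\alpha\rho$ in all cases.

Assume that $I$ is negligible. Splitting at $y=(1-\delta)x$ and using \eqref{bmon} and Lemma \ref{lem:K},
\[
\int_{(0,x]}b(x-y)\,K^\le(dy)\le x\,I(\delta,x)+C\delta^{-1}\eta^\beta\,U(x).
\]
Letting $\eta\to0$ and then $\delta\to0$, we see that
\begin{equation}\label{eps}
\epsilon(\eta):=\limsup_{x\to\infty}\frac1{U(x)}\int_{(0,x]}b(x-y)\,K^\le(dy)\to0,\qquad\eta\to0^+ .
\end{equation}
Let $L(x)=\sup_{0\le z\le x}u(z)/b(z)$, which is at most $1+x$. Fix $\eta$ with $\epsilon(\eta)<1/4$. By \eqref{master} there is $x_0$ such that
\[
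\frac{u(x)}{b(x)}\le2h\alpha\rho+\frac12L(x),\qquad x\ge x_0 .
\]
Hence $L(x)\le\max\{L(x_0),\,2h\alpha\rho+L(x)/2\}$, and so $L(\infty)<\infty$. Returning to \eqref{master} with arbitrary $\eta$, we get $\limsup u/b\le h\alpha\rho+L(\infty)\epsilon(\eta)$. This proves (SRT).

Conversely, assume (SRT). Then \eqref{master} gives $Q_\eta(x)/U(x)\to h(\alpha\rho-c_\eta)$. There is also $z_0\ge0$ such that $u(z+z_0)\ge c\,b(z)$ for all $z\ge0$. Put $x'=x+z_0$ and split $K$ at the level $\eta x'$. For $\delta\le1/2$,
\begin{align*}
x\,I(\delta,x)&\le C\int_{[(1-\delta)x,\,x]}u(x'-y)\,K(dy)\\
&\le C\,Q_\eta(x')+C\int_{[0,\,\delta x+z_0]}K^>(\Delta_{x'-z})\,U(dz).
\end{align*}
By Lemma \ref{lem:K}, the last integral is at most $(h\alpha\rho+o(1))\,U(\delta x+z_0)$. Therefore
\[
\limsup_{x\to\infty}\frac{I(\delta,x)}{b(x)}\le C(\alpha\rho-c_\eta)+C\delta^{\alpha\rho},
\]
and $I$ is negligible since $\eta$ is arbitrary.
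\end{proof}

\subsection{Proofs of the criteria in terms of the steps}
All our upper bounds for $\mu$ will have the following form.

\begin{lemma}\label{lem:transfer}
Let $\Phi\ge0$ be a bounded function such that, for large $x$ and all $r\in\D$ with $r<x/2$,
\begin{equation}\label{form}
\mu(B(x,r))\le C\sum_{R\ge r}\frac rR\,\Phi(R,x).
\end{equation}
If $\sum_{R\le\delta x}b(R)\Phi(R,x)$ is negligible, then {\rm(SRT)} holds.
\end{lemma}

\begin{proof}
Let $\delta<1/4$, $\eta\in(0,1)$, and let $x$ be large. By \eqref{bmon} and \eqref{form},
\begin{align*}
I(\delta,x)&\le C\sum_{r\le2\delta x}b(r)\,\mu(B(x,r))\le C\sum_R\frac{U(R\wedge2\delta x)}R\,\Phi(R,x)\\
&\le C\sum_{R\le\eta x}b(R)\Phi(R,x)+C\,\frac{U(2\delta x)}{\eta x}.
\end{align*}
Divide by $b(x)$ and let $x\to\infty$, $\delta\to0$ and $\eta\to0$, in this order. Then apply Theorem \ref{thm:harm}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:threshold}$]
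The second part was deduced from Theorem \ref{thm:main} in Section \ref{sec:fail}. For the first part, let $r<x/2$ and $n\ge2$, and cut the walk into blocks of $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ steps. If $S_n\in B(x,r)$, one block has a sum of modulus at least $x/4$. Applying the second bound of \eqref{basic} to this block and the first bound to the other, we get
\[
\p(S_n\in B(x,r))\le C\Big(1\wedge\frac n{A(x)}\Big)\Big(1\wedge\frac r{a_n}\Big).
\]
This is a form of the local large deviation bound of \cite{CD}. It holds for $n=1$ directly by \eqref{basic}. Group the integers $n$ according to the smallest $R\in\D$ such that $R\ge r\vee a_n$. This yields \eqref{form} with $\Phi(R,x)=1\wedge(A(R)/A(x))$. If $\alpha(1+\rho)>1$, then $b_1$ has positive index, so
\[
\sum_{R\le\delta x}b(R)\Phi(R,x)\le C\,\frac{b_1(\delta x)}{A(x)},
\]
which is negligible. Lemma \ref{lem:transfer} applies.
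\end{proof}

In the rest of this subsection $\alpha<1$. The next lemma shows that a bounded number of large steps controls $\mu$, however many steps the walk takes.

\begin{lemma}\label{lem:chain}
Fix an integer $m$ with $\alpha(m-1)>2$ and $M\in\D$ with $M\ge m+2$. Then \eqref{form} holds with
\[
\Phi(R,x)=\sum_{k=0}^mF_R^{*k}(B(x,MR)),\qquad F_R^{*0}=\delta_0 .
\]
\end{lemma}

\begin{proof}
Fix $r\in\D$ with $r<x/2$ and write $P_l(z)=\p(S_l\in B(z,r))$. For $n\ge1$ let $s=s(n)$ be the smallest element of $\D$ with $s\ge r\vee a_n$, so that $n\le A(s)$. We shall prove that
\begin{equation}\label{claim}
P_n(x)\le C\,\frac rs\,\frac n{A(s)}\sum_{R\ge s}\Big(\frac sR\Big)^2\Phi(R,x).
\end{equation}
This implies the lemma. Indeed, at most $A(s)$ integers $n$ correspond to a given $s$, and $\sum_{r\le s\le R}(r/s)(s/R)^2\le2r/R$.

If $x\le2s$, then $s>r$, so $a_n>s/2$ and $n\asymp A(s)$. Also $\Phi(s,x)\ge1$, because of the term $k=0$. Thus \eqref{claim} follows from \eqref{basic}. From now on $x>2s$.

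Put $\omega(y,z)=1\wedge(2|y|/|z|)$. If $|z|>2r$ and $S_l\in B(z,r)$, then $\sum_{i\le l}|X_i|\ge|z|/2$, and hence $\sum_{i\le l}\omega(X_i,z)\ge1$. By exchangeability of the steps,
\begin{equation}\label{remove}
P_l(z)\le l\int\omega(y,z)\,P_{l-1}(z-y)\,F(dy),\qquad|z|>2r,\ l\ge1 .
\end{equation}
Moreover $P_0(z)=0$ for such $z$. Let
\[
Z_j=x-S_j,\qquad T=\min\{j:|Z_j|\le2s\},\qquad W_j=\prod_{i=1}^j\omega(X_i,Z_{i-1}).
\]
Starting from $z=x$, we iterate \eqref{remove} until the argument enters $[-2s,2s]$, but at most $m$ times. This gives
\[
P_n(x)\le\sum_{j=1}^{m\wedge n}n^j\,\e\big[W_j\,P_{n-j}(Z_j);\ T\wedge m=j\big].
\]
In this sum $P_{n-j}\le Cr/s$. For $n\ge2m$ this follows from \eqref{basic}, and for $n<2m$ the ratio $r/s$ is bounded below. Therefore
\begin{equation}\label{iter}
P_n(x)\le C\,\frac rs\Big(\sum_{j=1}^mn^j\,\e[W_j;T=j]+n^m\,\e[W_m;T>m]\Big).
\end{equation}

By \eqref{tails}, for $R\in\D$,
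\[
\Big(1\wedge\frac{2|y|}R\Big)F(dy)\le\frac C{A(R)}\big(F_R(dy)+G_R(dy)\big),
\]
where $G_R$ is a probability measure on $[-R,R]$. Expanding the product, and noting that the steps distributed according to $G_R$ move the sum by at most $mR$ in total, we obtain
\begin{equation}\label{product}
\e\Big[\prod_{i=1}^j\Big(1\wedge\frac{2|X_i|}R\Big);\ |Z_l|\le2R\Big]\le\frac C{A(R)^j}\,\Phi(R,x),\qquad0\le l\le j\le m .
\end{equation}
On $\{T=j\}$ we have $|Z_{i-1}|\ge s$ for $i\le j$ and $|Z_j|\le2s$. So \eqref{product} with $R=s$ and $l=j$ gives
\[
n^j\,\e[W_j;T=j]\le C\Big(\frac n{A(s)}\Big)^j\Phi(s,x)\le C\,\frac n{A(s)}\,\Phi(s,x).
\]
On $\{T>m\}$ there are $l\le m$ and $R\in\D$, $R\ge s$, such that $R\le\min_{i\le m}|Z_i|=|Z_l|\le2R$. Summing \eqref{product} over $l$ and $R$,
\[
n^m\,\e[W_m;T>m]\le C\sum_{R\ge s}\Big(\frac n{A(R)}\Big)^m\Phi(R,x)\le C\,\frac n{A(s)}\sum_{R\ge s}\Big(\frac{A(s)}{A(R)}\Big)^{m-1}\Phi(R,x).
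\]
By the choice of $m$, $(A(s)/A(R))^{m-1}\le C(s/R)^2$. Inserting these bounds into \eqref{iter} proves \eqref{claim}.
\end{proof}

It remains to narrow the intervals and to reduce the number of steps. For $k\ge0$ and $M\in\D$ put
\[
J_k^M(\delta,x)=\sum_{r\le\delta x}b(r)\,F_r^{*k}(B(x,Mr)).
\]
Then $J_k^1=J_k$, and $J_0^M(\delta,x)=0$ for $\delta<1/M$. We say that $(R_k)$ holds if there is $\varepsilon>0$ such that, for all $y\in\R$, $R\in\D$ and $1\le t\le R$,
\begin{equation}\tag{$R_k$}
\sum_{r\le t}b(r)A(r)^k\,\p(|X-y|\le r,\ |X|>R)\le C\Big(\frac tR\Big)^\varepsilon b(R)A(R)^{k-1}.
\end{equation}
This is always true when $\alpha(k+\rho)>1$. In that case $bA^k$ has positive index, and it suffices to bound the probability by $C/A(R)$.

\begin{lemma}\label{lem:reduce}
Suppose that for each $k\ge1$, either $J_k$ is negligible or $(R_k)$ holds. Then $J_k^M$ is negligible for all $k\ge0$ and $M\in\D$, and {\rm(SRT)} holds.
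\end{lemma}

\begin{proof}
We argue by induction on $k$, the case $k=0$ being trivial. Let $k\ge1$ and assume that $J_{k-1}^M$ is negligible for every $M$.

We first show that $J_k$ is negligible, and for this we may assume $(R_k)$. By \eqref{tails},
\[
F_r^{*k}(B(x,r))\le CA(r)^k\,\p\Big(|S_k-x|\le r,\ \min_{i\le k}|X_i|>r\Big).
\]
At the cost of a factor $k$, suppose that the minimum is attained at $i=k$. Let $R\in\D$ be such that $R<|X_k|\le2R$. Then $R\ge r$, $|X_i|>R$ for all $i$, and $|S_{k-1}-x|\le4R$. For each $R$, condition on $X_1,\dots,X_{k-1}$ and apply $(R_k)$ with $y=x-S_{k-1}$ and $t=R\wedge\delta x$. For every $\eta\in(0,1)$ we obtain, using \eqref{bmon},
\begin{align*}
J_k(\delta,x)&\le C\sum_R\Big(1\wedge\frac{\delta x}R\Big)^\varepsilon b(R)\,F_R^{*(k-1)}(B(x,4R))\\
&\le C\,J_{k-1}^4(\eta,x)+C\Big(\frac\delta\eta\Big)^\varepsilon\,\frac{b(x)}\eta .
\end{align*}
Letting $\delta\to0$ and then $\eta\to0$ shows that $J_k$ is negligible.

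Next consider $k$ steps with law $F_r$ whose sum lies in $B(x,Mr)$. Either all of them exceed $Mr$ in modulus, or one of them does not and the sum of the others lies in $B(x,2Mr)$. The restriction of $F_r$ to $\{|y|>Mr\}$ is at most $F_{Mr}$, and $b(r)\le Mb(Mr)$. Hence
\[
J_k^M(\delta,x)\le M\,J_k(M\delta,x)+k\,J_{k-1}^{2M}(\delta,x),
\]
which completes the induction. Now (SRT) follows from Lemmas \ref{lem:chain} and \ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
If $\alpha(1+\rho)>1$, the statement is the first part of Theorem \ref{thm:threshold}. Otherwise $\alpha<1$, and sufficiency follows from Lemma \ref{lem:reduce}, since $(R_k)$ holds when $\alpha(k+\rho)>1$.

Assume now (SRT), so that $I$ is negligible, and fix $k\ge1$. We claim that there are $c>0$ and $r_0$ such that
\begin{equation}\label{support}
\p\Big(S_{n-k}\in[z-2r,z-r),\ \max_{i\le n-k}|X_i|\le r\Big)\ge c
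\end{equation}
whenever $r\ge r_0$, $A(r)\le n\le2A(r)$ and $|z|\le r$. Otherwise this probability would tend to $0$ along a sequence with $r\to\infty$, $n/A(r)\to t\in[1,2]$ and $z/r\to v\in[-1,1]$. By the invariance principle, its lower limit is at least the probability that $Y_t\in(v-2,v-1)$ and that all jumps of $Y$ on $[0,t]$ have modulus less than $1$. That probability is positive. Indeed, $Y$ is the difference of two independent stable subordinators, and each of them still has support $[0,\infty)$ at time $t$ after its jumps of size at least $1$ are removed.

Consider the paths of length $n$ in which exactly $k$ steps exceed $r$ in modulus and these steps have their sum in $B(x,r)$. By \eqref{support} and \eqref{tails}, increasing $r_0$ if necessary,
\[
\p(S_n\in[x-2r,x-r))\ge c\binom nk\p(|X|>r)^k\,F_r^{*k}(B(x,r))\ge c\,F_r^{*k}(B(x,r)).
\]
Divide by $n$ and sum over $A(r)\le n\le2A(r)$. The intervals $[x-2r,x-r)$, $r\in\D$, are disjoint, so for $\delta<1/4$,
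\[
\sum_{r_0\le r\le\delta x}b(r)F_r^{*k}(B(x,r))\le C\sum_{r\le\delta x}b(r)\,\mu([x-2r,x-r))\le C\,I(2\delta,x).
\]
For large $x$, the finitely many terms with $r<r_0$ add up to at most
\[
C\,\p(S_k\in B(x,r_0))\le C\,\mu(B(x,r_0))\le C\,I(\delta,x+r_0).
\]
Thus $J_k$ is negligible.
\end{proof}

\subsection{Proof of the local limit theorem}\label{sec:maxproof}

\begin{proof}[Proof of Theorem $\ref{thm:max}$]
By Theorems \ref{thm:main} and \ref{thm:threshold}, it suffices to show that (SRT) and (LLT) are equivalent.

Assume (SRT). Then $u\le Cb$ on $[0,\infty)$, and \eqref{eps} holds by Theorem \ref{thm:harm}. Let $n\to\infty$ and $x/a_n\to w\in(0,\infty)$, and fix $\eta\in(0,1)$ with $\eta w<1/2$. By \eqref{conv3},
\[
(1+o(1))\,x\,\p(M_n\in\Delta_x)=\sum_{i=1}^n\e\big[K_i(\Delta_{x-M_{n-i}})\big].
\]
If $i/n\to t\in(0,1]$, then $a_i/a_n\to t^{1/\alpha}$ and $M_{n-i}/a_n$ converges in law to $\overline Y_{1-t}$. By \eqref{Kn} and dominated convergence, the sum of the terms with $a_i>\eta x$ tends to $h\phi_\eta(w)$, where
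\[
\phi_\eta(w)=\int_{(\eta w)^\alpha}^1\e\,\chi\big(t^{-1/\alpha}(w-\overline Y_{1-t})\big)\,\frac{dt}t .
\]
In the other terms $l=n-i\ge cn$. For such $l$ and $0\le z\le x$, by \eqref{split}, Lemma \ref{lem:U} and \eqref{bmon},
\[
\p(M_l\in\Delta_z)\le\pi_{\lfloor l/2\rfloor}\,u(z)+C\,\frac{b(a_n)}n\sum_{j\le n}\pi_j\le C\,\frac{b(z)}{U(a_n)}+\frac C{a_n}\le C_w\,\frac{b(z)}{U(x)},
\]
where $C_w$ does not depend on $\eta$. These terms therefore add up to at most
\[
\frac{C_w}{U(x)}\int_{(0,x]}b(x-y)\,K^\le(dy).
\]
So every limit point of $x\,\p(M_n\in\Delta_x)$ lies between $h\phi_\eta(w)$ and $h\phi_\eta(w)+C_w\epsilon(\eta)$. Letting $\eta\downarrow0$, we find that $f(w)=w^{-1}\lim_{\eta\downarrow0}\phi_\eta(w)$ is finite and that $a_n\p(M_n\in\Delta_x)\to hf(w)$. As this holds along every sequence with $x/a_n\to w$, the function $f$ is continuous and the convergence is locally uniform.

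Conversely, assume (LLT). By Theorem \ref{thm:threshold} we may suppose that $\alpha(1+\rho)\le1$, so that $\alpha\rho<1$. Fix $w>1$, let $x\to\infty$ and put $n=\lfloor A(x/w)\rfloor$. By \eqref{split} and \eqref{Uexp},
\[
\sum_{j\le n}g_j(\Delta_x)\le\frac{\p(M_n\in\Delta_x)}{\pi_n}\le C\big(wf(w)+o(1)\big)\,b(x),
\]
with $C$ independent of $w$. Take $\eta$ so small that, for large $x$, $a_i\le\eta x$ implies $i\le n/2$. Then \eqref{conv1} gives
\[
(x-h)\sum_{j>n}g_j(\Delta_x)\le(K^>*U)(\Delta_x)+K^\le((0,x])\,\sup_z\sum_{l>n/2}g_l(\Delta_z).
\]
Since $b$ has negative index, Lemma \ref{lem:U} bounds the supremum by $Cb(a_n)\le Cw\,b(x)$. With \eqref{regular} and Lemma \ref{lem:K} we obtain
\[
\limsup_{x\to\infty}\frac{u(x)}{b(x)}\le Cwf(w)+h\alpha\rho+Cw\eta^\beta .
\]
Let $\eta\to0$. Then let $w\to\infty$ along a sequence on which $wf(w)\to0$, which exists because $f$ is integrable. The matching lower bound follows from \eqref{master}.
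\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary $\ref{cor:power}$]
Assume \eqref{power} with $\gamma>\gamma_0$, and let $r\le\delta x$ with $\delta\le1/(8k)$. If $k$ steps have their sum in $B(x,r)$, one of them is at least $x/(2k)$. Given the other steps, it lies in an interval $B(y,r)$ with $y\ge x/(4k)$. Hence
\[
F_r^{*k}(B(x,r))\le C\,\frac{A(r)}{A(x)}\Big(\frac rx\Big)^\gamma .
\]
The function $r^\gamma b_1(r)$ has positive index $\gamma-\gamma_0$. So $J_k(\delta,x)\le C\delta^\gamma b_1(\delta x)/A(x)$, which is negligible.

Conversely, if $J_1$ is negligible, there is $\delta_0\in(0,1/2)$ such that
\begin{equation}\label{J1bounded}
\sum_{r\le\delta_0x}b_1(r)\,\p(|X-x|\le r)\le C\,b(x),\qquad x>0 .
\end{equation}
Keeping a single term, we get $\p(|X-x|\le r)\le C\,b_1(x)/(b_1(r)A(x))$ for $1\le r\le\delta_0x/2$. Potter's bounds then give \eqref{power} for $\gamma<\gamma_0$. For larger $r$ the bound follows from \eqref{tails}.
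\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:sym}$]
Here $\rho=1/2$, so the case $\alpha>2/3$ is contained in Theorem \ref{thm:threshold}. Let $\alpha\le2/3$. Since $|\p(S_n>0)-1/2|\le C/a_n$, \eqref{Uexp} gives $U\asymp A^{1/2}$. By Remark \ref{rem:J1}, the stated condition means that $J_1$ is negligible, so it is necessary. For sufficiency, by Lemma \ref{lem:reduce}, we only need to deduce $(R_k)$ for $k\ge2$ from \eqref{J1bounded}.

Let $R\in\D$ and $y\in\R$. If $r\le\delta_0R/2$, the event $\{|X-y|\le r,\ |X|>R\}$ is empty unless $|y|\ge R/2$, and then $r\le\delta_0|y|$. By symmetry, \eqref{J1bounded} applies at $|y|$, and $b(|y|)\le Cb(R)$ by \eqref{bmon}. There are boundedly many $r\in\D$ with $\delta_0R/2<r\le R$, and for each of them $b_1(r)\p(|X|>R)\le Cb(R)$. Hence
\[
\sum_{r\le R}b_1(r)\,\p(|X-y|\le r,\ |X|>R)\le C\,b(R).
\]
For $k\ge2$ and $r\le t\le R$ we have $A(r)^{k-1}\le C(t/R)^{\alpha/2}A(R)^{k-1}$, and $(R_k)$ follows.
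\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} L.~Alili and L.~Chaumont, A new fluctuation identity for L\'evy processes and some applications, {\it Bernoulli} {\bf 7} (2001), 557--569.

\bibitem{AD} L.~Alili and R.~A.~Doney, Wiener--Hopf factorization revisited and some applications, {\it Stochastics Stochastics Rep.} {\bf 66} (1999), 87--102.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, {\it Regular Variation}, Cambridge University Press, 1987.

\bibitem{CD} F.~Caravenna and R.~Doney, Local large deviations and the strong renewal theorem, {\it Electron. J. Probab.} {\bf 24} (2019), no.~72.

\bibitem{CM} L.~Chaumont and J.~Ma{\l}ecki, Density behaviour related to L\'evy processes, arXiv preprint, December 2019.

\bibitem{Chi} Z.~Chi, Strong renewal theorems with infinite mean beyond local large deviations, {\it Ann. Appl. Probab.} {\bf 25} (2015), 1513--1539.

\bibitem{D} R.~A.~Doney, One-sided local large deviation and renewal theorems in the case of infinite mean, {\it Probab. Theory Related Fields} {\bf 107} (1997), 451--465.

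\bibitem{E} K.~B.~Erickson, Strong renewal theorems with infinite mean, {\it Trans. Amer. Math. Soc.} {\bf 151} (1970), 263--291.

\bibitem{F} W.~Feller, {\it An Introduction to Probability Theory and its Applications, Vol.~II}, second edition, Wiley, 1971.

\bibitem{GL} A.~Garsia and J.~Lamperti, A discrete renewal theorem with infinite mean, {\it Comment. Math. Helv.} {\bf 37} (1962/63), 221--234.

\bibitem{GOT} P.~Greenwood, E.~Omey and J.~L.~Teugels, Harmonic renewal measures and bivariate domains of attraction in fluctuation theory, {\it Z. Wahrsch. Verw. Gebiete} {\bf 61} (1982), 527--539.

\bibitem{HJ} J.~Hawkes and J.~D.~Jenkins, Infinitely divisible sequences, {\it Scand. Actuar. J.} (1978), 65--76.

\bibitem{Ro} B.~A.~Rogozin, The distribution of the first ladder moment and height and fluctuation of a random walk, {\it Theory Probab. Appl.} {\bf 16} (1971), 575--595.

\bibitem{Sk} A.~V.~Skorokhod, Limit theorems for stochastic processes with independent increments, {\it Theory Probab. Appl.} {\bf 2} (1957), 138--171.

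\bibitem{VW} V.~A.~Vatutin and V.~Wachtel, Local probabilities for random walks conditioned to stay positive, {\it Probab. Theory Related Fields} {\bf 143} (2009), 177--217.

\bibitem{W} V.~Wachtel, Local limit theorem for the maximum of asymptotically stable random walks, {\it Probab. Theory Related Fields} {\bf 152} (2012), 407--424.

\bibitem{Wi} J.~A.~Williamson, Random walks and Riesz kernels, {\it Pacific J. Math.} {\bf 25} (1968), 393--415.

\end{thebibliography}

\end{document}
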